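\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Skew braces and primitive set-theoretic solutions of the tetrahedron equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

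\begin{abstract}
We develop a structure theory for finite non-degenerate set-theoretic solutions of the tetrahedron equation. The permutation group of a solution has a canonical abelian normal subgroup which measures its three-dimensional interaction, and this subgroup is controlled by a skew brace. We deduce that a primitive solution comes from the Yang-Baxter equation, is affine, or is of the form $(x,y,z)\mapsto(x,\lambda y+xz,z)$ over a finite field. In particular, on a set of prime cardinality $p$ exactly $p-1$ indecomposable solutions are not affine.
\end{abstract}

\maketitle

\section*{Introduction}

V. Drinfeld's question about \emph{set-theoretic solutions} of the Yang-Baxter equation \cite{Dri92} has led to a rich algebraic theory. A non-degenerate solution has a permutation group \cite{ESS99,LYZ00,Sol00}, and this group carries a second group law which makes it a \emph{brace} \cite{Rump07} or a \emph{skew brace} \cite{GV17}. Classification theorems follow from this. Indecomposable solutions of prime cardinality are affine \cite{ESS99,EGS01}, and finite involutive solutions with a primitive permutation group have prime cardinality \cite{CJO22}.

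One would like to have such a theory for the other equations of factorized scattering. For the \emph{reflection equation}, which adds a boundary, K. De Commer \cite{DC19} obtained solutions from actions of skew braces. The \emph{tetrahedron equation}
\begin{equation}\label{EqTE}
T_{123}T_{145}T_{246}T_{356}=T_{356}T_{246}T_{145}T_{123}
\end{equation}
of A. Zamolodchikov \cite{Zam81} adds a dimension. Many of its set-theoretic solutions $T:X^3\to X^3$ are known: affine ones \cite{Hie97,IKKP21}, birational ones \cite{Ser98,KKS98}, and solutions on rings \cite{KST16,Igo22}. In \cite{BCE22}, ternary algebraic systems were proposed as counterparts of racks and skew braces. However, we know of no structure theorem for solutions on a set which carries no algebraic structure to begin with.

In this article we prove such theorems for finite non-degenerate solutions. We attach to $T$ a permutation group $G$ on $X$. Our main result, Theorem \ref{TheoMain}, says that \emph{if $G$ is primitive, then up to isomorphism one of the following holds:}
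\begin{enumerate}
\item \emph{$T$ is a Yang-Baxter map on two adjacent factors times a permutation of the third;}
\item \emph{$X$ is a vector space over a prime field and $T$ is affine;}
\item \emph{$X$ is a finite field and $T(x,y,z)=(x,\lambda y+xz,z)$.}
\end{enumerate}
Maps of the shape (3) are known \cite{Ser98,Igo22}. What is new is that the list is complete: both the addition and the multiplication of the field are forced by \eqref{EqTE}. As a consequence we get the three-dimensional version of the theorem of P. Etingof, R. Guralnick and A. Soloviev \cite{EGS01} on solutions of prime cardinality.

The proof rests on two results which do not assume primitivity. First, $G$ has normal subgroups $G_L,G_R$ and $M$ such that $M$ and $G/G_LG_R$ are abelian and $[G_L,G_R]\subseteq M$. This has no analogue for the Yang-Baxter equation. It implies for instance that $G$ is solvable of derived length at most three whenever $T_{123}=T_{321}$. Secondly, differences of generators of $G$ can be organized into a skew brace. The tetrahedron equation produces central elements in its additive group, and this restricts the primes which divide $|G_LG_R|$ when $M$ is transitive. Throughout we use an equivariant family of endomorphisms, of the same form as in De Commer's definition of an action.

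The plan is as follows. The \emph{first section} introduces non-degenerate tetrahedron maps and their permutation groups, and the \emph{second section} gives examples. The \emph{third section} studies actions and their mixed differences. These are applied to the permutation group in the \emph{fourth section}. The \emph{fifth section} constructs the skew brace. The \emph{sixth section} treats primitive solutions with $M=1$, and the \emph{seventh section} completes the classification.

\section{Tetrahedron maps and their permutation groups}

Throughout, $X$ is a finite set with at least two elements. Maps are composed from right to left.

\begin{Def}
A map $T:X^3\to X^3$ is a \emph{tetrahedron map} if \eqref{EqTE} holds on $X^6$, the indices indicating the factors on which $T$ acts. We call $T$ \emph{non-degenerate} if it is bijective and if, both for $T$ and for $T^{-1}$, the $n$th component is a bijective function of the $n$th variable when the other two variables are fixed $(n=1,2,3)$.
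\end{Def}

If $T(x,y,z)=(x',y',z')$, we think of $(x,x')$, $(y,y')$, $(z,z')$ as the pairs of opposite faces of a cube. Non-degeneracy means that at each of the eight corners, the three adjacent faces can be prescribed freely and determine the other three. In particular there are unique maps $A,B,C:X\times X\to\Sym(X)$ with
\begin{equation}\label{EqABC}
T\big(x,\,B(x,z)y,\,z\big)=\big(C(y,z)x,\;y,\;A(x,y)z\big).
\end{equation}
They play the part which cycle sets \cite{Rump05} play for the Yang-Baxter equation.

\begin{Def}
The \emph{permutation group} of a non-degenerate tetrahedron map $T$ is the group $G\subseteq\Sym(X)$ generated by all $A(a,b)$, $B(a,b)$ and $C(a,b)$. We call $T$ \emph{indecomposable} if $G$ is transitive, and \emph{primitive} if $G$ is primitive.
\end{Def}

Thus $T$ is decomposable precisely when there is a non-trivial partition $X=X_1\sqcup X_2$ such that $T$ preserves all products $X_r\times X_s\times X_t$.

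To treat $A,B,C$ together, we use real numbers as indices and call them \emph{directions}. For distinct directions $i,j,k$ with $i<j$, put
\[
\sigma^k_{ij}(a,b)=\sigma^k_{ji}(b,a)=
\begin{cases}A(a,b)&\text{if }k<i,\\ B(a,b)&\text{if }i<k<j,\\ C(a,b)&\text{if }j<k.\end{cases}
\]
An \emph{array} on a finite set $I$ of directions is a family $x=(x_{ij})$ of elements $x_{ij}=x_{ji}\in X$, for $i\neq j$ in $I$. For $k\in I$ we define an array $\tau_kx$ on $I\setminus\{k\}$ by
\[
(\tau_kx)_{ij}=\sigma^k_{ij}(x_{ik},x_{kj})\,x_{ij}.
\]
The following link with four-dimensional consistency is well known, see e.g.~\cite{PS14,KST16}.

\begin{Lem}\label{LemCons}
A non-degenerate $T$ is a tetrahedron map if and only if $\tau_k\tau_l=\tau_l\tau_k$ for all $k\neq l$.
\end{Lem}
\begin{proof}
It is enough to consider $I=\{1,2,3,4\}$. A colouring of the square faces of the $4$-cube is a family of elements $x_{ij}^U\in X$, with $U\subseteq I\setminus\{i,j\}$. Call it admissible if
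\[
T\big(x_{ij}^U,x_{ik}^{U\cup\{j\}},x_{jk}^U\big)=\big(x_{ij}^{U\cup\{k\}},x_{ik}^U,x_{jk}^{U\cup\{i\}}\big)
\]
for each of the eight cubical faces $(ijk;U)$, where $i<j<k$. An admissible colouring is determined by the six $x_{ij}^{\emptyset}$, and the $\tau$'s commute if and only if all values of these occur.

Now label the factors of $X^6$ by $12,13,23,14,24,34$. Starting from
\[
\big(x_{12}^{\emptyset},x_{13}^{\{2\}},x_{23}^{\emptyset},x_{14}^{\{2,3\}},x_{24}^{\{3\}},x_{34}^{\emptyset}\big),
\]
the right hand side of \eqref{EqTE} colours successively $(123;\emptyset)$, $(124;\{3\})$, $(134;\emptyset)$, $(234;\{1\})$, and the left hand side colours the other four cubical faces. The two halves share only the six initial and the six final squares. So an admissible colouring is also determined by this sextuple, and \eqref{EqTE} holds if and only if all sextuples occur. Both conditions therefore say that there are $|X|^6$ admissible colourings.
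\end{proof}

We fix the following notation for the rest of the article. Given distinct directions $i,j,k,l$, in any order, and elements $a,b,c,d,w\in X$, to be thought of as $x_{ik},x_{kj},x_{il},x_{lj},x_{kl}$, we put
\begin{equation}\label{EqPrimes}
a'=\sigma^l_{ik}(c,w)a,\qquad c'=\sigma^k_{il}(a,w)c,\qquad b'=\sigma^l_{kj}(w,d)b,\qquad d'=\sigma^k_{lj}(w,b)d.
\end{equation}
By Lemma \ref{LemCons}, the tetrahedron equation becomes
\begin{equation}\label{EqR}
\sigma^l_{ij}(c',d')\,\sigma^k_{ij}(a,b)=\sigma^k_{ij}(a',b')\,\sigma^l_{ij}(c,d).
\end{equation}
For fixed $i,k,l$ and $w$, we call $(a,c,a',c')$ a \emph{square}. By non-degeneracy, \emph{one of $a,a'$ and one of $c,c'$ can be prescribed freely, and they determine the square}. The same holds for $(b,d,b',d')$.

The \emph{mirror image} of $T$ is $T_{321}$. Passing to it replaces $A(a,b),B(a,b),C(a,b)$ by $C(b,a),B(b,a),A(b,a)$, which amounts to reversing the order of the directions. It is again a tetrahedron map, with the same permutation group.

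\section{Examples of tetrahedron maps}

\begin{Exa}\label{ExaPlanar}
Let $R:X^2\to X^2$ and $\varphi:X\to X$ be bijections, and put
\[
T(x,y,z)=(R(x,y),\varphi(z)).
\]
Then \eqref{EqTE} splits into the Yang-Baxter equation $R_{12}R_{14}R_{24}=R_{24}R_{14}R_{12}$ and the condition that $\varphi\times\varphi$ commutes with $R$. The map $T$ is non-degenerate if and only if $R$ is non-degenerate in the usual sense, that is, its $n$th component is bijective in the $n$th variable. We call these tetrahedron maps and their mirror images \emph{planar}. Every finite skew brace with an automorphism gives an example \cite{GV17}.
\end{Exa}

\begin{Exa}
We call $T$ \emph{affine} if $X$ has an abelian group structure for which $T$ is an automorphism of $X^3$ followed by a translation. For such maps \eqref{EqTE} is a system of polynomial equations in the coefficients, studied in \cite{Hie97,IKKP21}.
\end{Exa}

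\begin{Exa}\label{ExaField}
Let $F$ be a finite field of characteristic $p$, let $\lambda\in F^{\times}$, and put
\[
H_\lambda(x,y,z)=(x,\lambda y+xz,z).
\]
Both sides of \eqref{EqTE} send $(x_1,\dots,x_6)$ to
\[
\big(x_1,\ \lambda x_2+x_1x_3,\ x_3,\ \lambda^2x_4+\lambda x_1x_5+\lambda x_2x_6+x_1x_3x_6,\ \lambda x_5+x_3x_6,\ x_6\big).
\]
The map is non-degenerate, with $A=C=\id$ and $B(a,b)y=\lambda^{-1}(y-ab)$. Hence $G=F\rtimes\langle\lambda\rangle$, which is primitive if and only if $F=\F_p(\lambda)$.
\end{Exa}

The last example is the discrete Darboux system \cite{BK95,KKS98}. It shows that in general each of $A,B,C$ can contain a product of its two arguments.

\begin{Exa}
Let $J$ be a finite nilpotent ring and $X=J\times J$. Write an array as $x_{ij}=(q_{ij},q_{ji})$ for $i<j$, and let $\tau_k$ act by
\[
q_{ij}\mapsto(q_{ij}+q_{ik}q_{kj})(1-q_{jk}q_{kj})^{-1}.
\]
On the matrix with diagonal entries $1$ and other entries $-q_{ij}$, this is the Schur complement at $k$ followed by a normalization of the columns. Hence the $\tau_k$ commute. The passage from one corner of the cube to another is the identity up to terms of higher order, so it is bijective. We obtain a non-degenerate tetrahedron map.
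\end{Exa}

\section{Actions and mixed differences}

From now on, $T$ is a non-degenerate tetrahedron map on $X$.

\begin{Def}
Let $i\neq j$. An \emph{action of type $(i,j)$} on a finite set $Y$ is a family $S$ of permutations $S^k(a,b)\in\Sym(Y)$, for $a,b\in X$ and $k\neq i,j$. We require that it depends on $k$ only through its position relative to $i$ and $j$, and that, in the notation \eqref{EqPrimes},
\begin{equation}\label{EqAct}
S^l(c',d')\,S^k(a,b)=S^k(a',b')\,S^l(c,d).
\end{equation}
\end{Def}

By \eqref{EqR}, $\sigma_{ij}$ is an action of type $(i,j)$ on $X$. We also need actions on $X^2$. For $\ba=(a_1,a_2)\in X^2$ and $c,w\in X$, form the two squares
\begin{equation}\label{EqTwoSquares}
(a_1,c,a_1',c'),\qquad (a_2,\tilde c,a_2',c')
\end{equation}
with the same $c'$, and put
\[
\Pi^l_{ik}(c,w)\,\ba=(a_1',a_2').
\]
This is a permutation of $X^2$, since $(a_1',c)$ determines the first square and $(a_2',c')$ the second. It acts on the first coordinate by $\sigma^l_{ik}(c,w)$.

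\begin{Lem}
The family $\Pi_{ik}$ is an action of type $(i,k)$ on $X^2$.
\end{Lem}
\begin{proof}
Call two arrays $x,\tilde x$ twins if they agree in all entries not involving $i$ and $\tau_kx=\tau_k\tilde x$. Each $x$ has exactly one twin with a prescribed entry $\tilde x_{ik}$. If $x,\tilde x$ are twins and $l\neq i,k$, then $\tau_lx,\tau_l\tilde x$ are twins by Lemma \ref{LemCons}, and
\[
\big((\tau_lx)_{ik},(\tau_l\tilde x)_{ik}\big)=\Pi^l_{ik}(x_{il},x_{lk})\,(x_{ik},\tilde x_{ik}).
\]
The defining relation of an action now follows by applying two of the commuting $\tau$'s to a pair of twins.
\end{proof}

\begin{Def}
Let $S$ be an action. For $\ba=(a_1,a_2)$, $\bb=(b_1,b_2)$ and $b\in X$, we define the \emph{differences} and the \emph{mixed differences}
\[
S^k[\ba,b]=S^k(a_1,b)^{-1}S^k(a_2,b),\qquad m^k_S(\ba,\bb)=S^k[\ba,b_1]\,S^k[\ba,b_2]^{-1}.
\]
We write $M(S)$ for the group generated by all mixed differences of $S$.
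\end{Def}

\begin{Lem}
Let $S$ be an action of type $(i,j)$. With $\tilde c$ as in \eqref{EqTwoSquares}, we have
\begin{align}
S^k\big[\Pi^l_{ik}(c,w)\ba,\ \sigma^l_{kj}(w,d)b\big]&=S^l(c,d)\,S^k[\ba,b]\,S^l(\tilde c,d)^{-1},\label{EqH}\\
m^k_S\big(\Pi^l_{ik}(c,w)\ba,\ \sigma^l_{kj}(w,d)\bb\big)&=S^l(c,d)\,m^k_S(\ba,\bb)\,S^l(c,d)^{-1},\label{EqCov}
\end{align}
where $\sigma^l_{kj}(w,d)$ acts on both entries of $\bb$.
\end{Lem}
\begin{proof}
Applying \eqref{EqAct} to the two squares \eqref{EqTwoSquares} gives
\[
S^k(a_1',b')S^l(c,d)S^k(a_1,b)^{-1}=S^l(c',d')=S^k(a_2',b')S^l(\tilde c,d)S^k(a_2,b)^{-1}.
\]
This is \eqref{EqH}. Since $\tilde c$ does not depend on $b$, \eqref{EqCov} follows.
\end{proof}

Each of the three permutations which act in \eqref{EqCov} involves only two of the variables $c,w,d$. This allows an argument in the style of Eckmann and Hilton.

\begin{Prop}\label{PropMixed}
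Let $S$ be an action of type $(i,j)$.
\begin{enumerate}
\item The group $M(S)$ is abelian, and it is normalized by all $S^l(c,d)$.
\item $m^k_S(\nu\ba,\bb)=m^k_S(\ba,\bb)$ for all $\nu\in M(\Pi_{ik})$.
\item The formula $\pi_{\ba}(\mu)=m^k_S(\ba,(\mu b,b))$ defines a homomorphism $\pi_{\ba}:M(\sigma_{kj})\to M(S)$ which does not depend on $b$.
\end{enumerate}
\end{Prop}
\begin{proof}
Fix $k\neq l$. Let $\omega\mapsto\omega_1,\omega_2,\omega_3$ be the homomorphisms on the free group over $X^3$ which send the generator $(c,w,d)$ to $\Pi^l_{ik}(c,w)$, $\sigma^l_{kj}(w,d)$ and $S^l(c,d)$ respectively. By \eqref{EqCov},
\begin{equation}\label{EqWord}
m^k_S(\omega_1\ba,\omega_2\bb)=\omega_3\,m^k_S(\ba,\bb)\,\omega_3^{-1}.
\end{equation}
As $l$ can have any position relative to $i,j$, including that of $k$, this shows that $M(S)$ is normalized by all $S^l(c,d)$.

Keep one of the three variables constant, let the other two take two values each, and write $e_{st}$ $(s,t=1,2)$ for the resulting generators. The word
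\[
\omega=e_{11}^{-1}e_{21}e_{22}^{-1}e_{12}
\]
is killed by every homomorphism which ignores $s$ or ignores $t$. So two of $\omega_1,\omega_2,\omega_3$ are trivial, while the remaining one is an arbitrary mixed difference.

With $w$ constant, \eqref{EqWord} says that $M(S)$ is abelian. With $d$ constant it gives (2). With $c$ constant it shows that $f(b_1,b_2)=m^k_S(\ba,(b_1,b_2))$ is invariant under the diagonal action of $M(\sigma_{kj})$. We also have $f(b_1,b_2)f(b_2,b_3)=f(b_1,b_3)$, and $f$ takes values in an abelian group. Hence
\[
f(\mu b,b)=f(\mu b,\mu b_0)f(\mu b_0,b_0)f(b_0,b)=f(\mu b_0,b_0),\qquad
f(\mu\mu'b,b)=f(\mu'b,b)f(\mu b,b).
\]
This proves (3).
\end{proof}

\begin{Rem}
By \eqref{EqCov}, the family $\pi$ is equivariant:
\[
\pi_{\Pi^l_{ik}(c,w)\ba}=\Ad\big(S^l(c,d)\big)\circ\pi_{\ba}\circ\Ad\big(\sigma^l_{kj}(w,d)\big)^{-1}.
\]
This should be compared with the axiom $\pi_{a\circ x}=\lambda_a\pi_x\rho_a^{-1}$ for actions of skew braces in \cite{DC19}.
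\end{Rem}

\section{Structure of the permutation group}

Let $G_{ij}\subseteq G$ be generated by all differences $\sigma^k_{ij}[\ba,b]$. For $i<j$ we write $G_L=G_{ij}$ and $G_R=G_{ji}$. Thus $G_L$ records the dependence of $A,B,C$ on their left argument, and $G_R$ the dependence on their right argument.

\begin{Lem}\label{LemNormal}
The group $G_{ij}$ is normal in $G$. It is also generated by the \emph{forward differences} $\sigma^k_{ij}(a_1,b)\sigma^k_{ij}(a_2,b)^{-1}$.
\end{Lem}
\begin{proof}
Write $S=\sigma_{ij}$. By \eqref{EqH}, conjugating an arbitrary difference by $S^l(c,d)^{-1}$ gives an element of the form $S^k[\ba,b]\,S^l[(\tilde c,c),d]$. As $G$ is finite, $G_{ij}$ is normal.

Differences and forward differences are conjugate to one another. It is hence enough to show that the group $U$ generated by the latter is normal. Apply \eqref{EqAct} for $a=a_1$ and $a=a_2$, with the same $b,c,d,w$. This gives
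\[
S^l(c_1',d')\cdot S^k(a_1,b)S^k(a_2,b)^{-1}\cdot S^l(c_1',d')^{-1}
=S^k(a_1',b')S^k(a_2',b')^{-1}\cdot S^l(c_2',d')S^l(c_1',d')^{-1}\in U.
\]
Here $(c_1',d')$ runs through $X^2$ when $(c,d)$ does.
\end{proof}

\begin{Theorem}\label{TheoStructure}
The group $M=M(\sigma_{ij})$ is the same for $i<j$ and for $i>j$. It is an abelian normal subgroup of $G$, we have
\[
[G_L,G_R]\subseteq M\subseteq G_L\cap G_R,
\]
and $G/G_LG_R$ is abelian.
\end{Theorem}
\begin{proof}
Write $S=\sigma_{ij}$. By Proposition \ref{PropMixed}, $M(S)$ is abelian and normal in $G$. We compute in $G/M(S)$, where $S^k[\ba,b]$ does not depend on $b$. Then the left hand side $f$ of \eqref{EqH}, which is an arbitrary difference, does not depend on $d$. Neither does $\tilde c$. Comparing two values $d_1,d_2$, we find $gf\tilde g^{-1}=f$, where
\[
g=S^l(c,d_1)S^l(c,d_2)^{-1},\qquad \tilde g=S^l(\tilde c,d_1)S^l(\tilde c,d_2)^{-1}.
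\]
Moreover $g=\tilde g$, because $S^l[(c,\tilde c),d_1]=S^l[(c,\tilde c),d_2]$. The elements $g$ are the forward differences of $\sigma_{ji}$. By Lemma \ref{LemNormal}, $G_L$ and $G_R$ commute modulo $M(S)$.

Still modulo $M(S)$, we have $S^k(a_2,b)=S^k(a_1,b)f$ with $f\in G_{ij}$ independent of $b$. Hence
\[
\sigma^k_{ji}[\bb,a_2]=f^{-1}\,\sigma^k_{ji}[\bb,a_1]\,f=\sigma^k_{ji}[\bb,a_1].
\]
So $M(\sigma_{ji})\subseteq M(\sigma_{ij})$, and equality holds by symmetry. Clearly $M(\sigma_{ij})\subseteq G_{ij}$. Finally, $A,B,C$ are constant modulo $G_LG_R$, and these constants commute by \eqref{EqR}.
\end{proof}

\begin{Cor}
If $T_{123}=T_{321}$, then $G$ is solvable of derived length at most three.
\end{Cor}
\begin{proof}
Here $G_L=G_R$, so that $G'\subseteq G_L$ and $G''\subseteq M$.
\end{proof}

\section{The skew brace of a tetrahedron map}

A \emph{braiding operator} on a group $\cB$ is a map $(g,h)\mapsto(g\rhd h,g\lhd h)$ from $\cB^2$ to itself such that $\rhd$ is a left action and $\lhd$ a right action of $\cB$ on itself, both fixing the unit, and
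\[
g\rhd(hh')=(g\rhd h)\big((g\lhd h)\rhd h'\big),\quad (gg')\lhd h=\big(g\lhd(g'\rhd h)\big)(g'\lhd h),\quad gh=(g\rhd h)(g\lhd h).
\]
We use the following result.

\begin{Theorem}[{\cite[Theorem 2]{LYZ00}, \cite[Remark 3.2]{GV17}}]\label{TheoLYZ}
If $\cB$ is a group with a braiding operator, then $g+h=g\,(g^{-1}\rhd h)$ is a second group law on $\cB$ with the same unit, and it makes $\cB$ a skew brace.
\end{Theorem}

The \emph{additive group} $(\cB,+)$ need not be commutative.

In this section we take $i=0$ and fix an element $o\in X$. For distinct non-zero directions $k,l$ we abbreviate
\[
\Phi^k_l(\ba,w)=\Pi^k_{0l}[\ba,w],\qquad \Phi^k_l(\ba)=\Phi^k_l(\ba,o),
\]
and we write $(a_1,a_2)^{\dagger}=(a_2,a_1)$.

\begin{Lem}\label{LemGrid}
Let $\ba,\bc\in X^2$ and $w\in X$. Put $\bar\ba=\Phi^l_k(\bc,w)^{-1}\ba$ and $\bar\bc=\Phi^k_l(\ba,w)^{-1}\bc$. Then $\bar\ba^{\dagger}=\Phi^l_k(\bar\bc,w)^{-1}\ba^{\dagger}$. For every action $S$ of type $(0,j)$ with $j\neq k,l$, and all $b,d\in X$,
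\begin{equation}\label{EqGrid}
S^k[\ba,b]\,S^l[\bar\bc,d]=S^l[\bc,d]\,S^k[\bar\ba,b].
\end{equation}
\end{Lem}
\begin{proof}
Consider four squares $(a_{st},c_{st},a_s',c_t')$, with $s,t=1,2$, and put $\ba_t=(a_{1t},a_{2t})$ and $\bc_s=(c_{s1},c_{s2})$. Filling in the squares in the order $11,21,12,22$, we can arrange that $\ba_1=\ba$ and $\bc_1=\bc$. By definition, $\Pi^l_{0k}(c_{1t},w)\ba_t=(a_1',a_2')$ for both $t$. Hence $\ba_1=\Phi^l_k(\bc_1,w)\ba_2$, that is, $\ba_2=\bar\ba$. In the same way $\bc_2=\bar\bc$. Interchanging the two values of $s$ gives $\ba_1^{\dagger}=\Phi^l_k(\bc_2,w)\ba_2^{\dagger}$. Finally, \eqref{EqH} shows that
\[
S^l(c_{1t},d)\,S^k[\ba_t,b]\,S^l(c_{2t},d)^{-1}
\]
does not depend on $t$. This is \eqref{EqGrid}.
\end{proof}

Let $Z=Z_+\sqcup Z_-$ consist of two copies of $X^2$. We call its elements \emph{letters}. A \emph{direction for} a letter in $Z_\pm$ is any $k$ with $1<\pm k<3$. For a letter $\ba$ with direction $k$, put
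\[
[\ba]=\big(\Phi^k_j(\ba)\big)_{j=-3,-1,1,3}\in\Sym(X^2)^4.
\]
This does not depend on the choice of $k$. Let $\cB$ be the finite group generated by all $[\ba]$.

We call a pair $(k,l)$ of directions for letters \emph{admissible} if $k,l$ have opposite signs, or if they have the same sign and $k<l$. For letters $\ba,\be$ choose admissible directions $(k,l)$, and put
\[
\ba\rhd\be=\Phi^k_l(\ba)\be,\qquad \ba\lhd\be=\big(\Phi^l_k(\be)^{-1}\ba^{\dagger}\big)^{\dagger}.
\]
Here and below, a permutation of $X^2$ applied to a letter does not change its sign. By Lemma \ref{LemGrid} with $w=b=d=o$ and $S=\Pi_{0j}$,
\begin{equation}\label{EqLetters}
[\ba][\be]=[\ba\rhd\be][\ba\lhd\be].
\end{equation}

\begin{Prop}
The map $([\ba],[\be])\mapsto([\ba\rhd\be],[\ba\lhd\be])$ is well defined and extends to a braiding operator on $\cB$.
\end{Prop}
\begin{proof}
The permutation $\ba\rhd-$ is the component $j=3$ of $[\ba]$ on $Z_+$, and the component $j=-1$ on $Z_-$. Likewise $-\lhd\be$ is obtained, by inverting and conjugating with $\dagger$, from the component $j=1$ of $[\be]$ on $Z_+$ and the component $j=-3$ on $Z_-$. So $\rhd$ and $\lhd$ come from a left and a right action of $\cB$ on $Z$.

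The rest is the usual passage to a permutation group, compare \cite{LYZ00,Sol00}. For words $u,v$ in the letters, move $v$ to the left through $u$ by the rule $\ba\,\be\mapsto(\ba\rhd\be)(\ba\lhd\be)$. This defines words $u\rhd v$ and $u\lhd v$. All axioms of a braiding operator except the last hold for words by construction. The last one holds in the form
\begin{equation}\label{EqWords}
[u][v]=[u\rhd v][u\lhd v]
\end{equation}
by \eqref{EqLetters}, where $[u]$ is the image of $u$ in $\cB$.

For a letter $\be$, the letter $u\rhd\be$ depends on $u$ only through $[u]$. By \eqref{EqWords}, so does $[u\lhd\be]$. By induction on the length of $v$, the word $u\rhd v$ depends only on $[u]$ and $v$. Similarly $u\lhd v$ depends only on $u$ and $[v]$. Using \eqref{EqWords} again, $[u\rhd v]$ and $[u\lhd v]$ depend only on $[u]$ and $[v]$. Since $\cB$ is finite, each of its elements is of the form $[u]$.
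\end{proof}

By Theorem \ref{TheoLYZ}, $\cB$ is a skew brace. Since $g[\be]=g+[g\rhd\be]$, its additive group is generated by the $[\be]$. For letters $\ba,\be$ with admissible directions $(k,l)$, \eqref{EqGrid} gives
\begin{equation}\label{EqSum}
[\ba]+[\be]=[\ba]\,[\Phi^k_l(\ba)^{-1}\be]=[\be]\,[\Phi^l_k(\be)^{-1}\ba]=[\be]+[\be\rhd\Phi^l_k(\be)^{-1}\ba].
\end{equation}
If the signs of $\ba$ and $\be$ differ, then $(l,k)$ is admissible as well, and \eqref{EqSum} says that $[\ba]$ and $[\be]$ commute in $(\cB,+)$.

So far we have used \eqref{EqGrid} only for $w=o$. The other values of $w$ give further relations. Put
\[
\nu^k_l(\ba,w)=\Phi^k_l(\ba)\,\Phi^k_l(\ba,w)^{-1}.
\]
This is a mixed difference of $\Pi_{0l}$. As $k,\ba,w$ vary, these elements generate $M(\Pi_{0l})$. We write $M_\pm$ for this group, according to the sign of $l$, and let it act on $Z_\pm$.

\begin{Prop}\label{PropCentral}
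Let $\ba,\bc$ be letters with admissible directions $(k,l)$, and let $w\in X$. Then
\begin{equation}\label{EqDelta}
[\nu^k_l(\ba,w)\bc]-[\bc]=-[\ba]+[\nu^l_k(\bc,w)\ba].
\end{equation}
This element $\delta(\ba,\bc,w)$ is central in $(\cB,+)$, and its additive order divides the order of $\nu^k_l(\ba,w)$.
\end{Prop}
\begin{proof}
Write $\nu=\nu^k_l(\ba,w)$ and $\nu'=\nu^l_k(\bc,w)$. By \eqref{EqSum} and \eqref{EqGrid},
\[
[\ba]+[\nu\bc]=[\ba]\,[\Phi^k_l(\ba,w)^{-1}\bc]=[\bc]\,[\Phi^l_k(\bc,w)^{-1}\ba]=[\nu'\ba]+[\bc].
\]
This proves \eqref{EqDelta}. Write $\delta=\delta(\ba,\bc,w)$. By Proposition \ref{PropMixed}(2), $\nu'$ does not change when $\bc$ is replaced by $\nu\bc$, so neither does $\delta$. Hence $[\nu^n\bc]=n\delta+[\bc]$ for all $n\geq 0$, which gives the statement on the order.

It remains to show that $\delta$ commutes with each $[\be]$. If $\be$ and $\ba$ have different signs, this is clear from the right hand side of \eqref{EqDelta}. Otherwise choose directions $k^-<k<k^+$ for $\be$ such that $l\notin[k^-,k^+]$. By \eqref{EqSum}, for all letters $\ba_0$ of this sign,
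\[
-[\be]+[\ba_0]+[\be]=[s\ba_0],\qquad\text{where } s=\Phi^{k^-}_k(\be)\,\Phi^{k^+}_k(\be)^{-1}.
\]
Now apply \eqref{EqWord} to the word $(e_1,o,o)^{-1}(e_2,o,o)$, where $\be=(e_1,e_2)$. For every direction $h\neq 0,k,l$ we obtain
\[
\nu^k_l\big(\Phi^h_k(\be)\ba,w\big)=\Phi^h_l(\be)\,\nu^k_l(\ba,w)\,\Phi^h_l(\be)^{-1},\qquad
\nu^l_k\big(\Phi^h_l(\be)\bc,w\big)=\Phi^h_k(\be)\,\nu^l_k(\bc,w)\,\Phi^h_k(\be)^{-1}.
\]
Since $\Phi^{k^-}_l(\be)=\Phi^{k^+}_l(\be)$, the first identity gives $\nu^k_l(s\ba,w)=\nu$, and the second gives $s\nu's^{-1}=\nu'$. Therefore
\[
-[\be]+\delta+[\be]=-[s\ba]+[\nu's\ba]=\delta(s\ba,\bc,w)=[\nu\bc]-[\bc]=\delta.\qedhere
\]
\end{proof}

\begin{Theorem}\label{TheoPrimes}
If $M$ is transitive on $X$, then every prime dividing $|G_LG_R|$ divides $|X|$.
\end{Theorem}
\begin{proof}
Call a finite group an $X$-group if all primes dividing its order divide $|X|$. We first show that $\cB$ is an $X$-group, by looking at its additive group.

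As $M$ is abelian and transitive, $|M|=|X|$, and every $w\in X$ is of the form $\mu o$ with $\mu\in M$. Then $\nu^k_l(\ba,w)=\pi_{\ba}(\mu)^{-1}$, with $\pi_{\ba}$ the homomorphism of Proposition \ref{PropMixed}(3) for $S=\Pi_{0l}$. So the order of $\nu^k_l(\ba,w)$ divides $|X|$. By Proposition \ref{PropCentral}, the elements $\delta(\ba,\bc,w)$ generate a central $X$-subgroup $\Delta$ of $(\cB,+)$. Let $Q=(\cB,+)/\Delta$. For any two distinct directions for letters, one of $(k,l)$ and $(l,k)$ is admissible. So \eqref{EqDelta} shows that the class of $[\bc]$ in $Q$ is constant on the $M_\pm$-orbits in $Z_\pm$.

Fix a sign. For $q\in Q$, let $n(q)$ be the number of letters of that sign which have first coordinate $a$ and class $q$. The group $M_\pm$ acts on first coordinates as $M$, hence transitively, so $n(q)$ does not depend on $a$. For $\ba=(a_1,a_2)$, the definition of a difference gives
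\[
[(a_1,a_3)]=[\ba]\,[(a_2,a_3)]=[\ba]+[\ba\rhd(a_2,a_3)].
\]
When $a_3$ runs through $X$, the letter $\ba\rhd(a_2,a_3)$ runs through all letters of our sign with some fixed first coordinate. Hence $n([\ba]+q)=n(q)$ for all $q$. In other words, $n$ is invariant under left translation by each element of its support. The support is therefore a subgroup $Q_\pm$ on which $n$ is constant, and $|Q_\pm|$ divides $\sum_qn(q)=|X|$. The subgroups $Q_+$ and $Q_-$ commute and generate $Q$. So $Q$ is an $X$-group, and so is $\cB$.

Now fix $j\neq 0$, and let $U^k\subseteq G$ be generated by the $\sigma^k_{0j}[\ba,o]$ with $\ba\in X^2$. There are three such groups, one for each position of $k$. Every ordering of $0,j,k$ is realized with $j\in\{\pm1,\pm3\}$ and $k=\pm2$. So each $U^k$ is a quotient of a subgroup of $\cB$, and hence an $X$-group. By \eqref{EqGrid} for $S=\sigma_{0j}$, we have $U^kU^l=U^lU^k$. The product of the three groups is therefore an $X$-group. Its product with the normal subgroup $M$ is $G_{0j}$. Thus the normal subgroups $G_L$ and $G_R$ are $X$-groups, and so is $G_LG_R$.
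\end{proof}

\section{Primitive tetrahedron maps without mixed differences}

We recall some standard facts on a finite primitive group $G$, see \cite[Chapter 4]{DM96}. Every non-trivial normal subgroup is transitive. If such a subgroup $V$ is abelian, then it is an elementary abelian $p$-group and its own centralizer. One can then identify $X$ with $V$ in such a way that $V$ acts by translations and $G$ by affine maps. The linear parts form an irreducible group, which has no non-trivial normal $p$-subgroup.

In this section $T$ is primitive and $M=1$. By Theorem \ref{TheoStructure}, $G_L$ and $G_R$ commute.

\begin{Prop}\label{PropOneSided}
If $G_L=1$ or $G_R=1$, then $T$ is planar, or affine on a vector space over a prime field.
\end{Prop}
\begin{proof}
Passing to the mirror image, we may assume that $G_R=1$. Then $A,B,C$ depend only on their left argument, and we drop the other one. For $k<l<i<j$ and for $k<i<l<j$, relation \eqref{EqR} reads
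\begin{align}
A\big(A(w)c\big)A(a)&=A\big(B(w)a\big)A(c),\label{EqP1}\\
B\big(A(a)c\big)A(a)&=A\big(C(w)a\big)B(c).\label{EqP2}
\end{align}
These identities show that all $A(w)$, $B(w)$ and $C(w)$ preserve the partition of $X$ into the fibres of the map $A:X\to G$. So this map is constant or injective. If it is constant, $T$ is planar by \eqref{EqABC}.

Suppose that it is injective. Then $C$ is constant by \eqref{EqP2}. By \eqref{EqP1}, $A(B(w)a)^{-1}A(A(w)c)$ does not depend on $w$. With $g=A(w_1)A(w_2)^{-1}$ and $g'=B(w_1)B(w_2)^{-1}$, this gives
\[
A(gc)A(c)^{-1}=A(g'a)A(a)^{-1}\qquad\text{for all }a,c\in X.
\]
Taking $a=c$ shows that $g=g'$. So the elements $g$ generate $G_L$, and there is an endomorphism $\theta$ of $G_L$ such that $A(gc)=\theta(g)A(c)$ for all $g\in G_L$ and $c\in X$. Again by \eqref{EqP1},
\[
A\big(A(w)c\big)\cdot A(a_1)A(a_2)^{-1}\cdot A\big(A(w)c\big)^{-1}=A\big(B(w)a_1\big)A\big(B(w)a_2\big)^{-1}.
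\]
The right hand side does not depend on $c$. So all $A(c)$ induce the same automorphism of $G_L$, and $G_L$ is abelian. It is non-trivial, so we may identify $X$ with $G_L$. Then $A(a)x=A(0)x+\theta(a)$ and $B(a)x=B(0)x+\theta(a)$, where $A(0)$, $B(0)$ and $C$ are affine. Hence $T$ is affine.
\end{proof}

\begin{Lem}\label{LemTheta}
For distinct $i,j,l$ there is a homomorphism $\theta^l_{ij}:G_{li}\to G_{ij}$ such that
\[
\sigma^l_{ij}(gc,d)=\theta^l_{ij}(g)\,\sigma^l_{ij}(c,d),\qquad g\in G_{li},\quad c,d\in X.
\]
\end{Lem}
\begin{proof}
Since $M=1$, a forward difference in one argument does not depend on the other argument. Fix $k$, and replace $w$ by $\tilde w$ in \eqref{EqPrimes}. Then $c',d',a',b'$ are replaced by $g_1c',g_2d',g_3a',g_4b'$, where the $g_n$ are forward differences which do not depend on $a,b,c,d$. By \eqref{EqR}, $\sigma^l_{ij}(c',d')^{-1}\sigma^k_{ij}(a',b')$ is unchanged. As $(a',b',c',d')$ runs through $X^4$, we get
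\[
\sigma^l_{ij}(g_1c,g_2d)\sigma^l_{ij}(c,g_2d)^{-1}\cdot\sigma^l_{ij}(c,g_2d)\sigma^l_{ij}(c,d)^{-1}=\sigma^k_{ij}(g_3a,g_4b)\sigma^k_{ij}(a,b)^{-1}
\]
for all $a,b,c,d$. The first factor on the left depends only on $c$, and the second only on $d$. Hence both are constant. By Lemma \ref{LemNormal}, the elements $g_1$ generate $G_{li}$ as $k,w,\tilde w$ vary, and the claim follows.
\end{proof}

\begin{Prop}\label{PropTwoSided}
If $G_L\neq1$ and $G_R\neq1$, then $T$ is affine on a vector space over a prime field.
\end{Prop}
\begin{proof}
Both groups are transitive, and both centralize $V=G_L\cap G_R$. If $V\neq1$, then $G_L=G_R=V$ and we identify $X$ with $V$. By Lemma \ref{LemTheta},
\[
\sigma^l_{ij}(c,d)x=\sigma^l_{ij}(0,0)x+\theta^l_{ij}(c)+\theta^l_{ji}(d),
\]
so $T$ is affine.

Suppose that $V=1$. Fix $i<j$ and work in $G/G_R$, in which $G_L$ embeds. There $\sigma^k_{ij}(a,b)=s^k(a)$ does not depend on $b$, and \eqref{EqR} reads
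\begin{equation}\label{EqQuot}
s^l(c')s^k(a)=s^k(a')s^l(c).
\end{equation}
Fix $k,l,w$, and replace $c$ by $gc$ with $g\in G_{li}$. Then $c'$ becomes $g^*c'$, where $g^*=\sigma^k_{il}(a,w)g\sigma^k_{il}(a,w)^{-1}$. This element does not depend on $a$, because $G_{il}$ commutes with $G_{li}$. Further, $a'$ becomes $fa'$ with $f=\theta^l_{ik}(g)\in G_{ik}$. As $f$ commutes with the transitive group $G_{ki}$, Lemma \ref{LemTheta} shows that $\eta=s^k(a')^{-1}s^k(fa')$ does not depend on $a'$. Comparing \eqref{EqQuot} for $c$ and for $gc$, we find
\[
s^k(a')^{-1}\,\theta^l_{ij}(g^*)\,s^k(a')=\eta\,\theta^l_{ij}(g)\qquad\text{for all }a'\in X.
\]
So the image of $\theta^l_{ij}$ commutes with all forward differences $s^k(a_1)s^k(a_2)^{-1}$. This image contains all forward differences of $s^l$, since $G_{li}$ is transitive. By Lemma \ref{LemNormal}, $G_L$ is abelian. It is then its own centralizer and contains $G_R$, a contradiction.
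\end{proof}

\section{Classification of primitive tetrahedron maps}

Assume now that $T$ is primitive and $M\neq1$. We identify $X$ with a vector space $V$ over $\F_p$ on which $M$ is the group of translations. By Theorem \ref{TheoPrimes}, the normal subgroup $G_LG_R$ is a $p$-group, so it equals $M$. Hence $A,B,C$ have constant linear parts $\alpha,\beta,\gamma$. These commute by Theorem \ref{TheoStructure}, and they act irreducibly. Therefore
\[
F=\F_p[\alpha,\beta,\gamma]\subseteq\End(V)
\]
is a field, and $V$ has dimension one over $F$. Write
\[
\sigma^k_{ij}(a,b)x=D^k_{ij}x+t^k_{ij}(a,b),\qquad D^k_{ij}\in\{\alpha,\beta,\gamma\},
\]
and put
\[
E^k_{ij}(b)a=t^k_{ij}(a,b)-t^k_{ij}(0,b),\qquad \kappa^k_{ij}(a,b)=E^k_{ij}(b)a-E^k_{ij}(0)a=\kappa^k_{ji}(b,a).
\]
We do not assume that the maps $E^k_{ij}(b):V\to V$ are additive. For $i<j$ we write $\kappa^k_{ij}=\kappa_A,\kappa_B,\kappa_C$ according to the position of $k$.

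\begin{Lem}
Each $\kappa^k_{ij}$ is biadditive, and it is either zero or non-degenerate on both sides. For distinct $i,j,k,l$ and every $a$ there exists $a^*$ such that
\begin{equation}\label{EqK1}
\kappa^k_{ij}\big(a^*,D^l_{kj}b\big)=D^l_{ij}\,\kappa^k_{ij}(a,b)\qquad\text{for all }b.
\end{equation}
Moreover,
\begin{align}
\kappa^l_{ij}\big(D^k_{il}c,\ E^k_{jl}(w)b\big)&=\kappa^k_{ij}\big(E^l_{ik}(w)c,\ D^l_{kj}b\big),\label{EqK2}\\
\kappa^l_{ij}\big(E^k_{il}(w)a,\ E^k_{jl}(w)b\big)&=\kappa^k_{ij}\big(D^l_{ik}a,\ D^l_{kj}b\big)-D^l_{ij}\,\kappa^k_{ij}(a,b),\label{EqK3}
\end{align}
and $\kappa_B\neq0$.
\end{Lem}
\begin{proof}
The mixed difference of $\sigma^k_{ij}$ at $\ba=(0,a)$ and $\bb=(b,0)$ is the translation by $(D^k_{ij})^{-1}\kappa^k_{ij}(a,b)$. It is additive in $b$ by Proposition \ref{PropMixed}(3). Interchanging $i$ and $j$ gives additivity in $a$. A general mixed difference is then the translation by $(D^k_{ij})^{-1}\kappa^k_{ij}(a_2-a_1,b_1-b_2)$, and \eqref{EqK1} follows from \eqref{EqCov}. By \eqref{EqK1}, the right kernel of $\kappa^k_{ij}$ is stable under the inverses of $\alpha,\beta,\gamma$. So it is $0$ or $V$. The same applies to $\kappa^k_{ji}$.

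The translation part of \eqref{EqR} is
\begin{equation}\label{EqTransl}
t^l_{ij}(c',d')+D^l_{ij}\,t^k_{ij}(a,b)=t^k_{ij}(a',b')+D^k_{ij}\,t^l_{ij}(c,d).
\end{equation}
Taking the double difference with respect to $c$ and $b$ gives \eqref{EqK2}. Taking it with respect to $a$ and $b$ gives \eqref{EqK3}.

Since $M\neq1$, one of $\kappa_A,\kappa_B,\kappa_C$ is non-zero. For $k<l<i<j$, subtract from \eqref{EqK2} its value at $w=0$. This gives
\[
\kappa_A\big(\alpha c,\kappa_A(w,b)\big)=\kappa_A\big(\kappa_B(w,c),\beta b\big).
\]
By non-degeneracy, $\kappa_A\neq0$ implies $\kappa_B\neq0$. Passing to the mirror image, so does $\kappa_C\neq0$.
\end{proof}

Write
\[
B(a,b)x=\beta x+K(b)a+u(a)+v(b)+e,\qquad K(b)a=\kappa_B(a,b),\quad u(0)=v(0)=0.
\]
The map $K:V\to\End(V)$ is additive and injective. Let $\cK$ be its image.

\begin{Lem}\label{LemRing}
Both $\gamma$ and $u$ belong to $\cK$.
\end{Lem}
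\begin{proof}
Apply \eqref{EqK1} with $j<k<i$, for the four positions of $l$. We find
\begin{equation}\label{EqNormK}
\alpha\cK=\cK\alpha,\qquad \beta\cK=\cK\beta,\qquad \beta\cK=\cK\gamma,\qquad \gamma\cK=\cK\gamma.
\end{equation}
For $i<l<k<j$, relation \eqref{EqK2} says that $K\big(K(b)w+v(b)\big)\gamma=K(\alpha b)\circ(K(w)+u)$. Equivalently,
\begin{equation}\label{EqAssoc}
K(\alpha b)K(w)=K\big(K(b)w\big)\gamma,\qquad K(\alpha b)\circ u=K(v(b))\gamma.
\end{equation}
So $\cR=\gamma^{-1}\cK$ is a non-zero subring of $\End(V)$, possibly without unit, which is normalized by $\alpha,\beta,\gamma$. If $J$ is its Jacobson radical, then $JV$ is an $F$-subspace of $V$. It is proper because $J$ is nilpotent, so $J=0$. Hence $\cR$ is semisimple and has a unit element. This element is the identity on the non-zero $F$-subspace $\cR V=V$. Thus $\gamma\in\cK$. Choosing $b$ with $K(\alpha b)=\gamma$ in \eqref{EqAssoc}, we get $u\in\gamma^{-1}\cK\gamma=\cK$.
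\end{proof}

\begin{Prop}\label{PropField}
A primitive $T$ with $M\neq1$ is isomorphic to one of the maps $H_\lambda$ of Example \ref{ExaField}.
\end{Prop}
\begin{proof}
For $i<j<k<l$, relation \eqref{EqK3} shows that $\kappa_C\big((K(w)+u)a,(K(w)+u)b\big)$ does not depend on $w$. By Lemma \ref{LemRing}, $K(w)+u$ takes both values $0$ and $\gamma$. Hence $\kappa_C=0$. Passing to the mirror image, also $\kappa_A=0$.

Now take $i<k<j$, and $l<i$ or $l>j$, so that $\kappa^l_{ij}=0$. By \eqref{EqK2} we have $E^l_{ik}(w)=0$ for all $w$. So $A$ and $C$ do not depend on their left argument. Passing to the mirror image, they are constant. For the same directions, \eqref{EqK3} gives
\[
K(\alpha b)=\alpha K(b)\alpha^{-1},\qquad K(\gamma b)=\gamma K(b)\gamma^{-1}.
\]
So $\alpha$ and $\gamma$ fix the non-zero vector $K^{-1}(\gamma)$. As they lie in the field $F$, we get $\alpha=\gamma=1$ and $F=\F_p[\beta]$.

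We now have $1\in\cK$, and $\beta\cK=\cK$ by \eqref{EqNormK}. So $F\subseteq\cK$, and $\cK=F$ by counting. By \eqref{EqAssoc}, the bijection $K:V\to F$ is $F$-linear. We use it to identify $V$ with $F$. Then $\kappa_B(a,b)=ab$, and $u$ is multiplication by some $s\in F$. By \eqref{EqAssoc}, so is $v$. After moving the origin to $-s$, we have
\[
A(a,b)x=x+e_A,\qquad B(a,b)x=\beta x+ab+e_B,\qquad C(a,b)x=x+e_C
\]
for certain constants $e_A,e_B,e_C\in F$.

For $l<i<k<j$, relation \eqref{EqTransl} says that $(a+e_A)(b+e_A)-ab$ is constant. So $e_A=0$, and likewise $e_C=0$. For $i<k<l<j$ and $b=c=w=0$ it says that $e_Bd=ae_B$ for all $a,d$. So $e_B=0$. By \eqref{EqABC},
\[
T(x,y,z)=\big(x,\beta^{-1}(y-xz),z\big).
\]
Rescaling all variables by $-\beta$ turns this into $H_{1/\beta}$.
\end{proof}

\begin{Theorem}\label{TheoMain}
Let $T$ be a primitive non-degenerate tetrahedron map on a finite set $X$. Then one of the following holds.
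\begin{enumerate}
\item $T$ is planar.
\item $X$ is a vector space over a prime field and $T$ is affine.
\item $T$ is isomorphic to $H_\lambda(x,y,z)=(x,\lambda y+xz,z)$ on a finite field $F=\F_p(\lambda)$, with $\lambda\neq0$.
\end{enumerate}
All maps in \textup{(3)} are primitive, and they are neither planar nor affine. Two of them are isomorphic if and only if their parameters have the same minimal polynomial over $\F_p$.
\end{Theorem}
\begin{proof}
The list follows from Propositions \ref{PropOneSided}, \ref{PropTwoSided} and \ref{PropField}, together with Example \ref{ExaField}. Planar and affine maps have $M=1$, while for $H_\lambda$ the group $M$ consists of all translations.

An isomorphism $f$ from $H_\lambda$ to $H_{\lambda'}$ is a bijection with $f(\lambda y+xz)=\lambda'f(y)+f(x)f(z)$. The element $0$ is the only $x$ for which $\lambda y+xz$ does not depend on $z$, so $f(0)=0$. It follows that $f(xz)=f(x)f(z)$ and $f(\lambda y)=\lambda'f(y)$, and then that $f$ is additive. So the isomorphisms are exactly the field isomorphisms which send $\lambda$ to $\lambda'$.
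\end{proof}

In case (1) the problem is reduced to the Yang-Baxter equation. For prime cardinality it can be finished by means of \cite[Theorem 3.1]{EGS01}: \emph{every indecomposable non-degenerate solution of the Yang-Baxter equation on a set of prime cardinality is affine}. That theorem relies on the classification of finite simple groups, which we have not used so far.

\begin{Cor}
Let $p$ be a prime. An indecomposable non-degenerate tetrahedron map on $p$ elements is either affine over $\F_p$, or isomorphic to exactly one of the $p-1$ maps $H_\lambda$ with $\lambda\in\F_p^{\times}$.
\end{Cor}
\begin{proof}
A transitive group of prime degree is primitive. By Theorem \ref{TheoMain}, and up to mirror image, we need only show that an indecomposable map $T(x,y,z)=(R(x,y),\varphi(z))$ is affine. The group $N$ generated by the $B(a,b)$ and $C(a,b)$ is normalized by $A(a,b)=\varphi$. So it is trivial or transitive. In the first case $R=\id$ and $\varphi$ is a $p$-cycle, so $T$ is affine. In the second case $R$ is indecomposable, hence affine for some identification of $X$ with $\F_p$. Then $N$ is a transitive group of affine maps, and the translations form its unique Sylow $p$-subgroup. The permutation $\varphi$ normalizes this subgroup, so it is affine as well.
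\end{proof}

\begin{thebibliography}{Rump07}

\bibitem[BCE22]{BCE22} V. Bardakov, B. Chuzinov, I. Emel'yanenkov, M. Ivanov, T. Kozlovskaya and V. Leshkov, \emph{Set-theoretical solutions of simplex equations}, arXiv:2206.08906.

\bibitem[BK95]{BK95} L. V. Bogdanov and B. G. Konopelchenko, \emph{Lattice and $q$-difference Darboux-Zakharov-Manakov systems via $\bar\partial$-dressing method}, J. Phys. A \textbf{28} (1995), L173--L178.

\bibitem[CJO22]{CJO22} F. Ced\'o, E. Jespers and J. Okni\'nski, \emph{Primitive set-theoretic solutions of the Yang-Baxter equation}, Commun. Contemp. Math. \textbf{24} (2022), 2150105.

\bibitem[DC19]{DC19} K. De Commer, \emph{Actions of skew braces and set-theoretic solutions of the reflection equation}, Proc. Edinb. Math. Soc. \textbf{62} (2019), 1089--1113.

\bibitem[DM96]{DM96} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics, vol. 163, Springer, 1996.

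\bibitem[Dri92]{Dri92} V. G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, Quantum groups (Leningrad, 1990), Lecture Notes in Math., vol. 1510, Springer, 1992, pp. 1--8.

\bibitem[EGS01]{EGS01} P. Etingof, R. Guralnick and A. Soloviev, \emph{Indecomposable set-theoretical solutions to the quantum Yang-Baxter equation on a set with a prime number of elements}, J. Algebra \textbf{242} (2001), 709--719, arXiv:math/0007170.

\bibitem[ESS99]{ESS99} P. Etingof, T. Schedler and A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang-Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem[GV17]{GV17} L. Guarnieri and L. Vendramin, \emph{Skew braces and the Yang-Baxter equation}, Math. Comp. \textbf{86} (2017), 2519--2534.

\bibitem[Hie97]{Hie97} J. Hietarinta, \emph{Permutation-type solutions to the Yang-Baxter and other $n$-simplex equations}, J. Phys. A \textbf{30} (1997), 4757--4771.

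\bibitem[Igo22]{Igo22} S. Igonin, \emph{Set-theoretical solutions to the Zamolodchikov tetrahedron equation on associative rings and Liouville integrability}, arXiv:2203.05552.

\bibitem[IKKP21]{IKKP21} S. Igonin, V. Kolesov, S. Konstantinou-Rizos and M. M. Preobrazhenskaia, \emph{Tetrahedron maps, Yang-Baxter maps, and partial linearisations}, arXiv:2106.09130.

\bibitem[KKS98]{KKS98} R. M. Kashaev, I. G. Korepanov and S. M. Sergeev, \emph{Functional tetrahedron equation}, Theoret. and Math. Phys. \textbf{117} (1998), 1402--1413.

\bibitem[KST16]{KST16} I. G. Korepanov, G. I. Sharygin and D. V. Talalaev, \emph{Cohomologies of $n$-simplex relations}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 203--222, arXiv:1409.3127.

\bibitem[LYZ00]{LYZ00} J.-H. Lu, M. Yan and Y.-C. Zhu, \emph{On the set-theoretical Yang-Baxter equation}, Duke Math. J. \textbf{104} (2000), 1--18.

\bibitem[PS14]{PS14} M. Petrera and Yu. B. Suris, \emph{Spherical geometry and integrable systems}, Geom. Dedicata \textbf{169} (2014), 83--98, arXiv:1208.3625.

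\bibitem[Rump05]{Rump05} W. Rump, \emph{A decomposition theorem for square-free unitary solutions of the quantum Yang-Baxter equation}, Adv. Math. \textbf{193} (2005), 40--55.

\bibitem[Rump07]{Rump07} W. Rump, \emph{Braces, radical rings, and the quantum Yang-Baxter equation}, J. Algebra \textbf{307} (2007), 153--170.

\bibitem[Ser98]{Ser98} S. M. Sergeev, \emph{Solutions of the functional tetrahedron equation connected with the local Yang-Baxter equation for the ferro-electric condition}, Lett. Math. Phys. \textbf{45} (1998), 113--119.

\bibitem[Sol00]{Sol00} A. Soloviev, \emph{Non-unitary set-theoretical solutions to the quantum Yang-Baxter equation}, Math. Res. Lett. \textbf{7} (2000), 577--596.

\bibitem[Zam81]{Zam81} A. B. Zamolodchikov, \emph{Tetrahedron equations and the relativistic $S$-matrix of straight-strings in $2+1$-dimensions}, Comm. Math. Phys. \textbf{79} (1981), 489--505.

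\end{thebibliography}

\end{document}
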